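\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Even quantization of conductance in gapped spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hall conductance of a quantum spin system on the two-dimensional torus is an \emph{even} integer, up to an error smaller than any inverse power of the size, if the Hamiltonian and its lift to one double cover have non-degenerate gapped ground states. The gaps are needed at zero flux only, and neither translation invariance nor invertibility is assumed. The second torus cannot be dispensed with: every integer is the conductance of a spin system that is non-degenerate and gapped for all fluxes. The key step shows that an odd conductance forces a topological degeneracy on the double cover.
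\end{abstract}

\maketitle

\section{Setup and Results}

\subsection{Preamble}
The Hall conductance of an interacting system on a torus is the adiabatic curvature of its ground state with respect to two threading fluxes \cite{AS,NTW}. Bachmann, Bols, De Roeck and Fraas \cite{BBDF} proved that it is an integer, up to $\cO(L^{-\infty})$, when the ground state is non-degenerate and gapped for all fluxes. By the earlier theorem of Hastings and Michalakis \cite{HM}, a gap at zero flux suffices; see also \cite{BBDF2}, and \cite{BDFW} for exponentially small errors. These arguments work for spins and for fermions alike, so they cannot tell even integers from odd ones.

For spins, field theory predicts more. Without topological order the conductance should be even, since otherwise a flux quantum would be a fermion \cite{LV,SL}. Kapustin and Sopenko \cite{KS} proved this for invertible states on the infinite plane, a property of the state which is not a spectral condition. Drouot \cite{Dr} obtains an integer in the absence of anyons and includes evenness in a conjecture. We know of no parity statement under spectral assumptions on tori.

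The present paper proves one. In the setting of \cite{BBDF}, evenness turns out to be false, even with a gap for all fluxes. It becomes true when that two-parameter family of gaps is replaced by two gaps, one on the torus and one on a double cover. Besides standard tools, we use one recent result: a bound on mutual information from the proof of the two-dimensional area law \cite{OA}. It is stated as Lemma~\ref{lem:cited}.

\subsection{Quantum lattice systems}
Let $\Gamma=\Z^2/(L\Z\times L\Z)$, with the sup-distance. The side $L$ is large, and may be even or odd. Each site carries a space $\cH_x=\mathbb C^d$, and $\cH_X=\bigotimes_{x\in X}\cH_x$. This is the ordinary tensor product, so lattice fermions are excluded. The Hamiltonian is
\[
H=\sum_{Z\subset\Gamma}\Phi(Z),\qquad \Phi(Z)=\Phi(Z)^*\in\mathcal B(\cH_Z),\qquad \|\Phi(Z)\|\le J,
\]
where only sets of diameter at most $R$ occur. The charges $Q_x\in\mathcal B(\cH_x)$ are Hermitian with integer spectrum and $\|Q_x\|\le J$. Each $\Phi(Z)$ is \emph{neutral}, meaning that it commutes with $\sum_xQ_x$.

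The double cover is $\hat\Gamma=\Z^2/(L\Z\times 2L\Z)$. Spins and charges are copied to it, and $\hat H$ is the sum of the two lifts of every term of $H$. If $\Phi$ is translation invariant, $\hat H$ is just the same model on the $L\times2L$ torus. The other two connected double covers take this form after a linear change of coordinates, so any of the three may be used.

\begin{assumption}\label{A1}
$H$ has a non-degenerate ground state $\Omega$, with a gap at least $\gamma>0$.
\end{assumption}

\begin{assumption}\label{A2}
$\hat H$ has a non-degenerate ground state $\hat\Omega$, with a gap at least $\gamma$.
\end{assumption}

Assumption~\ref{A1} stands throughout, while Assumption~\ref{A2} is used only where stated. We write $E$ for the ground state energy of $H$ and $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Constants depend only on $d,R,J,\gamma$ and on fixed proportions of the regions involved. The notation $A\approx B$ means that $\|A-B\|\le C(N)L^{-N}$ for every $N$, with the trace norm for density matrices. Such errors survive square roots and multiplication by powers of $L$.

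\subsection{Hamiltonians with fluxes}
Let $\Lambda$ be $\Gamma$ or $\hat\Gamma$. A \emph{potential} on $\Lambda$ is a function $f:\Z^2\to\mathbb R$ that changes by constants $m_1(f)$, $m_2(f)$ under the two generating periods of $\Lambda$. It is \emph{single-valued} if both vanish. We set
\[
f\wedge g=m_1(f)m_2(g)-m_2(f)m_1(g).
\]
All potentials used below are bounded by a constant on $[-3L,3L]^2$.

A \emph{patch} is a square of side at most $L/100$. For a neutral operator $O$ supported in a patch, let
\[
O^f=e^{iQ(f)}Oe^{-iQ(f)},\qquad Q(f)=\sum_xf(x)Q_x,
\]
where $x$ runs over one lift of the patch to $\Z^2$. By neutrality the choice of lift does not matter, and the same holds for $[Q(f),O]$. On sums of such operators, both operations are applied term by term.

With $u_j(x)=\lfloor x_j/L\rfloor$, the twisted Hamiltonian of \cite{BBDF} is $\tilde H(\phi)=H^{\phi_1u_1+\phi_2u_2}$, up to the labelling of the two angles. Its ground state projection $P(\phi)$ is smooth near $\phi=0$. The Hall curvature and the Hall conductance are
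\[
\kappa=i\Tr\big(P[\partial_1P,\partial_2P]\big)\big|_{\phi=0},\qquad \sigma=2\pi\kappa .
\]
In this normalization, $\sigma$ is the quantity that approximates the Chern number.

\subsection{Results}
Call a unit vector $\psi\in\cH_\Lambda$ a \emph{local copy} of $\Omega$ if
\[
\langle\psi,O\psi\rangle\approx\omega(O)
\]
for all $O$ with $\|O\|\le1$ supported in a patch of $\Lambda$. On the right, the patch is identified with its image in $\Gamma$. The following statement carries the main work.

\begin{prop}\label{prop:main}
Under Assumption~\ref{A1}, there is an integer $n$ with $\sigma\approx n$. If $n$ is odd, then $\cH_{\hat\Gamma}$ has a two-dimensional subspace all of whose unit vectors are local copies of $\Omega$.
\end{prop}

The first sentence is the known quantization theorem, which falls out of the proof. The second is new, and it leads to our main result.

\begin{thm}\label{thm:even}
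Under Assumptions~\ref{A1} and~\ref{A2}, for every $N$,
\[
\inf_{k\in\Z}|\sigma-2k|\le C(N)L^{-N}.
\]
\end{thm}

In particular, if a translation invariant spin model is non-degenerate and uniformly gapped on the tori $L\times L$ and $L\times 2L$, then every limit point of its conductance is an even integer. As the theorem concerns the parity of $n$, any sharper bound on $|\sigma-n|$ carries over to it.

One would like to drop Assumption~\ref{A2}. This is impossible.

\begin{thm}\label{thm:odd}
For every $n\in\Z$ there are $d,R,J$ and, for all large $L$, a spin system on $\Gamma$ such that $\sigma\approx n$ and $\tilde H(\phi)$ has a non-degenerate ground state with gap at least $1/2$ for every $\phi$. For all odd $L$, it is given by one and the same translation invariant interaction.
\end{thm}

\subsection{The role of Assumption~\ref{A2}}
Topological order need not show up as a degeneracy on a given torus; see \cite{WCF} for abelian examples. The systems of Theorem~\ref{thm:odd} are gauge theories of Kitaev's non-abelian type \cite{Ki} with an odd number of background fermions, which removes all but one of the ground states. A double cover doubles that number. Proposition~\ref{prop:main} says that whenever the conductance is odd, the hidden degeneracy reappears on the cover.

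Two questions are not settled here. We do not treat degenerate ground states of $H$. Nor do we know whether, for translation invariant interactions, square tori of even side would be enough.

\section{Preliminaries}

\subsection{Quasi-adiabatic generators}
There is a real function $w$ with $\int|t|^N|w(t)|\,dt<\infty$ for all $N\geq0$, and with $\int w(t)e^{i\lambda t}dt=-i/\lambda$ for $|\lambda|\ge\gamma$, see \cite{BMNS}. Let $\mathcal I(O)=\int w(t)e^{itH}Oe^{-itH}dt$. The spectral theorem and first order perturbation theory give
\begin{equation}\label{eq:I}
\big(O-\mathcal I(i[H,O])\big)\Omega=\omega(O)\Omega,\qquad \partial_jP=-i[\mathcal I(\partial_j\tilde H),P]\quad\text{at }\phi=0 .
\end{equation}

We need a strictly local version, which also makes sense on $\hat\Gamma$. Put $r=\lceil L^{1/10}\rceil$, let $Z^r$ be the $r$-neighbourhood of $Z$, and let $H_{Z^r}$ be the sum of the terms supported there. For a potential $f$ on $\Lambda$, define
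\[
k_Z(f)=\int w(t)\,e^{itH_{Z^r}}\,i[\Phi(Z),Q(f)]\,e^{-itH_{Z^r}}dt,\qquad K(f)=\sum_{Z\subset\Lambda}k_Z(f).
\]
The operator $k_Z(f)$ is Hermitian, neutral, supported in $Z^r$, linear in $f$ and bounded by a constant. It vanishes if $f$ is constant on $Z$.

On $\Gamma$, the Lieb--Robinson bound and the decay of $w$ allow us to replace $H_{Z^r}$ by $H$, with an error $\cO(r^{-\infty})=\cO(L^{-\infty})$. Hence $\partial_jP\approx i[K(u_j),P]$, and therefore
\begin{equation}\label{eq:kubo}
\kappa\approx\omega\big(i[K(u_1),K(u_2)]\big).
\end{equation}

For single-valued $f$, let $Q(f)$ be the sum over all of $\Lambda$, and set
\[
\bar Q(f)=Q(f)-K(f),\qquad q(f)=\sum_{x\in\Lambda}f(x)\,\omega(Q_x).
\]
Such dressed charges appear in \cite{BBDF2,KS}. If $\delta_x$ is the indicator of a site, then $\bar Q(\delta_x)\Omega\approx q(\delta_x)\Omega$ by \eqref{eq:I}. The squared norm of the difference is the expectation of an operator in a patch, so the relation passes to every local copy $\psi$, on either torus. By linearity,
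\begin{equation}\label{eq:dressed}
\bar Q(f)\psi\approx q(f)\psi\qquad\text{for single-valued }f .
\end{equation}

\subsection{Locality of flows}
A \emph{local flow} is the solution of $\partial_sU=iG(s)U$, $U(0)=1$, for $s\in[0,1]$, where $G(s)=\sum_{Z}G_Z(s)$ runs over sets of diameter at most $R$, and $G_Z(s)$ is Hermitian, supported in $Z^r$ and bounded by a constant.

\begin{lemma}\label{lem:LR}
Fix $\delta>0$. If two local flows $U,U'$ have the same terms within distance $\delta L$ of a set $X$, then $U(s)^*OU(s)\approx U'(s)^*OU'(s)$ for all $O\in\mathcal B(\cH_X)$ with $\|O\|\le1$.
\end{lemma}

\begin{proof}
By Duhamel's formula, it suffices to bound the commutators of the evolved $O$ with the $\cO(L^2)$ terms that differ. Each term overlaps at most $Cr^2$ others. The Lieb--Robinson expansion (see e.g.\ \cite{NSY}) thus bounds each commutator by $CL^2\sum_{k\ge\delta L/4r}(Cr^2)^k/k!$. This is $\cO(L^{-\infty})$ because $r^3\ll L$.
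\end{proof}

\subsection{Decay of mutual information}
We write $\xi_X$ for the marginal on $X$ of a state $\xi$, $\mathsf S$ for the von Neumann entropy, and $I(X:Y)=\mathsf S(X)+\mathsf S(Y)-\mathsf S(X\cup Y)$.

\begin{lemma}[\cite{OA}]\label{lem:cited}
Fix a local dimension, a range, a bound on the interaction terms, a gap and $\delta>0$. Consider a Hamiltonian with these parameters and a non-degenerate ground state, on a rectangle in $\Z^2$ with sides at most $L$. If $X$ is a subrectangle and $Y$ is any set at distance at least $\delta L$ from $X$, then the ground state satisfies $I(X:Y)\le C(N)L^{-N}$ for every $N$.
\end{lemma}

This combines the propositions ``A sublinear collar bound'' and ``Amplification'' in Sections~9 and~10 of the preprint \cite{OA}, which are restated in \cite[Section~3.1]{OA2}. One takes the trivial cut, a template made of one rectangle, and a scale that is a fixed multiple of $L$. The required collar then has width $o(L)$.

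We use two \emph{height functions},
\[
h(x)=x_2\qquad\text{and}\qquad h(x)=x_2-2x_1 .
\]
Each is defined modulo $L$ on $\Gamma$ and modulo $2L$ on $\hat\Gamma$. Given $h$, a \emph{band} is the set of $x\in\Gamma$ with $h(x)/L$ in an interval modulo $1$, and we denote it by that interval. Two bands are \emph{separated} if the distance of their intervals is bounded below by a positive constant. A unit vector $\xi$ is \emph{split} if $\xi_{A\cup C}\approx\xi_A\otimes\xi_C$ for all separated bands $A,C$. By the inequalities of Pinsker and Fannes, this is the same as $I(A:C)\approx0$.

\begin{lemma}\label{lem:split}
The non-degenerate gapped ground state of a finite range Hamiltonian on $\Gamma$ is split, for both height functions. Local flows and their inverses map split vectors to split vectors.
\end{lemma}

\begin{proof}
The shear $x\mapsto(x_1,h(x))$ is an automorphism of $\Gamma$ that at most triples the range, so we may take $h=x_2$. Enlarge $C$, without reducing its distance to $A$, until it is invariant under the reflection of $x_2$ about the centre of $A$. Fold the torus by this reflection and by $x_1\mapsto-x_1$. The result is a rectangle whose sites carry at most four spins each. Adding decoupled gapped spins makes the local dimension uniform, and the range is still bounded. Now $A$ is a subrectangle and $C$ is at distance of order $L$ from it, so Lemma~\ref{lem:cited} applies.

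For the second claim, Lemma~\ref{lem:LR} lets us compute the marginal on $A\cup C$ using only the terms supported in two separated neighbourhoods of $A$ and $C$. That flow is a product of unitaries on the two neighbourhoods.
\end{proof}

Finally, we recall Uhlmann's theorem: if two unit vectors satisfy $\xi_X\approx\xi'_X$, then $\xi'\approx V\xi$ for a unitary $V$ supported in the complement of $X$.

\section{Proofs}

Here is the mechanism. Threading one flux quantum across a closed cut multiplies $\Omega$ by a phase $\chi$. This phase is multiplicative in the cut, except for a sign $(-1)^n$ at every crossing. Next, we open two copies of $\Omega$ along a ring and glue them to a state on $\hat\Gamma$. In that state, a cut parallel to the ring keeps its phase, while a cut that is doubled in length has its phase squared.

There are two inequivalent directions for the ring, one for each height function. A slanted ring crosses the vertical cut twice on $\Gamma$, but only once on $\hat\Gamma$. The two glued states therefore differ by a sign $(-1)^n$ in one of their phases, and they are orthogonal if $n$ is odd.

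\subsection{Threading fluxes}
This part adapts the arguments of \cite{HM,BBDF2} to local copies. For a piecewise smooth path of potentials $f_s$ with $f_0=0$ and bounded derivative, let $U(s)$ be the local flow
\[
\partial_sU=iK(\dot f_s)^{f_s}\,U,\qquad U(0)=1 .
\]

\begin{lemma}\label{lem:transport}
Let $\psi$ be a local copy of $\Omega$.
\begin{enumerate}
\item If the $f_s$ are single-valued, then $U(s)\psi\approx e^{-iq(f_s)}e^{iQ(f_s)}\psi$.
\item In general, $\langle U(s)\psi,O^{f_s}U(s)\psi\rangle\approx\omega(O)$ for neutral $O$ in a patch, $\|O\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $Y=e^{-iQ(f_s)}U(s)$ solves $\partial_sY=-i\bar Q(\dot f_s)Y$, so the claim follows from \eqref{eq:dressed}. For (2), replace $f_s$ by the single-valued function that equals $f_s$ on a lift of the $L/100$-neighbourhood of the patch and vanishes elsewhere. By Lemma~\ref{lem:LR} this changes the expectation by $\cO(L^{-\infty})$. Then apply (1).
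\end{proof}

The curvature of this transport is the antisymmetric bilinear expression
\[
F(g,g')=i[Q(g),K(g')]-i[Q(g'),K(g)]-i[K(g),K(g')].
\]
It is a sum of neutral terms of diameter $\cO(r)$, and a term vanishes if $g$ or $g'$ is constant on its support. For single-valued potentials, $F(g,g')=-i[\bar Q(g),\bar Q(g')]$.

\begin{lemma}\label{lem:curv}
For every local copy $\psi$, we have $F(g,g')^{f_s}\,U(s)\psi\approx\kappa\,(g\wedge g')\,U(s)\psi$.
\end{lemma}

\begin{proof}
We first show that $F_0=F(u_1,u_2)$ on $\Gamma$ satisfies $F_0\Omega\approx\kappa\Omega$. This Hermitian operator is supported within $\cO(r)$ of the origin. Let $v_j$ be the indicator of $\{0\le x_j<L/2\}$, which equals $u_j+1$ near the origin. Then $F(v_1,v_2)=F_0+F'$, with $F'$ supported near the other three corners. By \eqref{eq:dressed}, $(F_0+F')\Omega\approx0$. Exponential clustering \cite{HK,NS} gives
\[
\omega(F_0^2)\approx-\omega(F_0F')\approx-\omega(F_0)\omega(F')\approx\omega(F_0)^2 ,
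\]
that is, $F_0\Omega\approx\omega(F_0)\Omega$. Write $K_j=K(u_j)$, and let $K_j^0$ consist of its terms within distance $L/4$ of the origin. Comparing supports,
\[
F_0=i[\bar Q(v_1),K_2^0]-i[\bar Q(v_2),K_1^0]+i[K_1,K_2].
\]
The first two terms have negligible expectation by \eqref{eq:dressed}. So $\omega(F_0)\approx\kappa$ by \eqref{eq:kubo}.

Next, $F(\delta_x,g)$ depends on $g$ only within $\cO(r)$ of $x$. We may thus take $g$ single-valued in it, and \eqref{eq:dressed} shows that $F(\delta_x,g)\psi\approx0$.

Every potential is a combination of two step potentials and of the $\delta_x$. On $\hat\Gamma$, the step potentials are $u_1$ and $\lfloor x_2/2L\rfloor$, and they give the same operator $F_0$. Hence $F(g,g')-\kappa\, g\wedge g'$ is a combination, with bounded coefficients, of $\cO(L^2)$ operators $O$ of the two forms $F_0-\kappa$ and $F(\delta_x,\cdot)$. Each is neutral, lies in a patch, has polynomially bounded norm and satisfies $\omega(O^*O)\approx0$. Lemma~\ref{lem:transport}(2) yields $\|O^{f_s}U(s)\psi\|^2\approx0$.
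\end{proof}

For an integer-valued potential $f$, let $W(f)$ be the unitary $U(1)$ of the path $f_s=2\pi sf$. Note that $O^{g+2\pi f}=O^g$, since the charges are integers.

\begin{lemma}\label{lem:weyl}
For integer-valued $f,g$ and every local copy $\psi$,
\begin{equation}\label{eq:weyl}
W(g)W(f)\psi\approx e^{i\pi\sigma\,f\wedge g}\,W(f+g)\psi .
\end{equation}
If $g$ is single-valued, then $W(g)\psi\approx e^{-2\pi iq(g)}\psi$.
\end{lemma}

\begin{proof}
The last claim is Lemma~\ref{lem:transport}(1). Let $f_{s,0}=2\pi s(f+g)$. Let $f_{s,1}$ run linearly from $0$ to $2\pi f$ for $s\le1/2$, and then on to $2\pi(f+g)$. Set $f_{s,t}=(1-t)f_{s,0}+tf_{s,1}$. The corresponding flows $U(s,t)$ satisfy $U(1,0)=W(f+g)$ and $U(1,1)=W(g)W(f)$. Differentiation shows that $D=\partial_tU-iK(\partial_tf_{s,t})^{f_{s,t}}U$ obeys
\[
\partial_sD=iK(\partial_sf_{s,t})^{f_{s,t}}D-iF(\partial_sf_{s,t},\partial_tf_{s,t})^{f_{s,t}}U .
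\]
The endpoints of the paths are fixed, so $D=0$ at $s=0$ and $D=\partial_tU$ at $s=1$. By Duhamel's formula and Lemma~\ref{lem:curv},
\[
\partial_tU(1,t)\psi\approx-i\kappa\int_0^1\partial_sf_{s,t}\wedge\partial_tf_{s,t}\,ds\;U(1,t)\psi .
\]
The integrand is $-8\pi^2\min(s,1-s)\,f\wedge g$, so the integral is $-2\pi^2f\wedge g$. Integrating over $t$ gives \eqref{eq:weyl}.
\end{proof}

On $\Gamma$, Lemma~\ref{lem:transport}(2) applied to the terms of $H$ shows that $W(f)\Omega$ has energy $\approx E$. By the gap,
\[
W(f)\Omega\approx\chi(f)\Omega\qquad\text{with }|\chi(f)|=1 .
\]
Applying \eqref{eq:weyl} to $u_1,u_2$ in both orders gives $e^{2\pi i\sigma}\approx1$. Thus $\sigma\approx n$ for an integer $n$, and the phase in \eqref{eq:weyl} may be replaced by $(-1)^{n f\wedge g}$.

\subsection{Cutting and gluing}
Fix one of the two height functions. The next lemma holds for any bounded local dimension. Uhlmann's theorem is used in a related way in \cite{OA2}, and the entropy argument is in the spirit of \cite{SKK}.

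\begin{lemma}\label{lem:glue}
Let $B_0,B_1$ be separated bands whose complement consists of two separated bands $A,C$. Let $\xi,\xi'$ be split, with $\xi_A\approx\xi'_A$ and $\xi_C\approx\xi'_C$. Then, for any fixed enlargement $B_1^+$ of $B_1$,
\[
\xi'\approx V_1V_0\,\xi
\]
with unitaries $V_0$ supported in $B_0$ and $V_1$ supported in $B_1^+$.
\end{lemma}

\begin{proof}
We may assume that the enlargement is small. As both vectors are split, they agree on $A\cup C$. So $\xi'\approx V\xi$ with a unitary $V$ on $B_0\cup B_1$. The point is to factorize $V$.

Starting from $\xi$, adjoin an auxiliary copy of $B_1$ in the state $\xi_{B_1}$. Apply $V$ to $B_0$ and the auxiliary copy, and then discard that copy. Call the resulting density matrix $\rho$, and let $D$ be the complement of $B_1^+$. Then
\begin{equation}\label{eq:hybrid}
\rho_{B_0^c}=\xi_{B_0^c},\qquad \rho_D\approx\xi'_D .
\end{equation}
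The first relation holds because only $B_0$ was acted on. The second holds because $\xi_D\otimes\xi_{B_1}\approx\xi_{D\cup B_1}$.

We claim that $\rho$ is almost pure. Let $Y$ be the band containing $B_0$ and bounded by the middle lines of $A$ and $C$. Let $Y^+\subset D$ be an enlargement of $Y$, and put $M=Y^+\setminus Y$. By strong subadditivity, and then by \eqref{eq:hybrid} and Fannes' inequality,
\[
\mathsf S(\rho)-\mathsf S_\rho(Y^c)+\mathsf S_\rho(Y)\le \mathsf S_\rho(Y^+)-\mathsf S_\rho(M)+\mathsf S_\rho(Y)\approx I_{\xi'}\big(Y:(Y^+)^c\big)\approx0 .
\]
Here we used that $\xi'$ is pure and split. The same inequality holds with $Y$ and $Y^c$ exchanged, using $\xi$ instead of $\xi'$. Adding the two gives $\mathsf S(\rho)\approx0$.

The largest eigenvalue of $\rho$ is at least $e^{-\mathsf S(\rho)}$, so $\rho\approx|\eta\rangle\langle\eta|$ for a unit vector $\eta$. By \eqref{eq:hybrid} and Uhlmann's theorem, $\eta\approx V_0\xi$ and $\xi'\approx V_1\eta$.
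\end{proof}

We identify $\cH_{\hat\Gamma}$ with $\cH_\Gamma\otimes\cH_\Gamma=\bigotimes_{x\in\Gamma}(\cH_x\otimes\cH_x)$, the two factors being the sheets $0\le h<L$ and $L\le h<2L$. Supports now refer to $\Gamma$. Let $S$ be the product of the on-site swaps of the two sheets over the band $X=[0,\frac12)$. The two lifts to $\hat\Gamma$ of an operator $O$ are
\begin{equation}\label{eq:lifts}
\begin{aligned}
&O\otimes1\ \text{ and }\ 1\otimes O, &&\text{if $O$ is supported in the band }(0,1),\\
&S(O\otimes1)S\ \text{ and }\ S(1\otimes O)S, &&\text{if $O$ is supported in the band }(-\tfrac12,\tfrac12).
\end{aligned}
\end{equation}

Suppose that $\Xi\in\cH_{\hat\Gamma}$ is split and is an eigenvector of the total swap. Then $S\Xi$ is split, and it has the same marginals as $\Xi$ on $X$ and on $X^c$. Lemma~\ref{lem:glue} gives unitaries with
\begin{equation}\label{eq:seam}
S\,\Xi\approx V_1V_0\,\Xi,\qquad \operatorname{supp}V_0\subset B_0:=[-\tfrac1{20},\tfrac1{20}],\qquad \operatorname{supp}V_1\subset B_1:=[\tfrac9{20},\tfrac{11}{20}].
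\end{equation}

\begin{lemma}\label{lem:cover}
Let $f=\lfloor h/L\rfloor$, a potential on $\Gamma$, and $\hat f=\lfloor h/2L\rfloor$, a potential on $\hat\Gamma$. Let $b=u_1$, which is a potential on both tori. There is a local copy $\psi\in\cH_{\hat\Gamma}$ of $\Omega$ such that
\[
W(\hat f)\psi\approx\chi(f)\,\psi,\qquad W(b)\psi\approx\chi(b)^2\,\psi .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:seam} to $\Xi=\Omega\otimes\Omega$, which is split by Lemma~\ref{lem:split}, and define $\psi$ by
\begin{equation}\label{eq:psi}
\psi=V_0\Xi,\qquad\text{so that}\qquad S\psi\approx V_1'\Xi,\quad V_1'=SV_1^*S .
\end{equation}
The unitary $V_1'$ is supported in $B_1$. A band of width at most $1/5$ misses $B_0$ or $B_1$. By \eqref{eq:lifts} and \eqref{eq:psi}, each lift of a contraction $O$ supported in such a band has expectation $\approx\omega(O)$ in $\psi$. In particular $\psi$ is a local copy. Moreover, $W(f)$ is supported within $\cO(r)$ of the line $h=0$, and $W(\hat f)$ is one of its lifts. Hence $\langle\psi,W(\hat f)\psi\rangle\approx\chi(f)$, which proves the first relation.

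For the second, we cut $W=W(b)$ on $\Gamma$ into two overlapping pieces, as in \cite{HHKL}. For a band $A$, let $W_A$ be the flow generated by the terms supported in $A$, and let $G_A$ be its generator. Take
\[
A_0=[-\tfrac3{10},\tfrac3{10}],\qquad A_1=[\tfrac15,\tfrac45],
\]
and use the same notation for the set $A_0\cap A_1$. Every term is supported in $A_0$ or in $A_1$. Therefore $W_{A_0}^*W$ and $W_{A_0\cap A_1}^*W_{A_1}$ are generated by the same operator $G_{A_1}-G_{A_0\cap A_1}$, conjugated by $W_{A_0}$ in the first case and by $W_{A_0\cap A_1}$ in the second. These two generators are $\approx$ equal by Lemma~\ref{lem:LR}. Thus
\[
W\approx W_0W_1,\qquad W_0=W_{A_0},\qquad W_1=W_{A_0\cap A_1}^*W_{A_1},
\]
with $W_j$ supported in $A_j$. Write $\mathbf W_j=W_j\otimes W_j$. The same argument on $\hat\Gamma$, together with \eqref{eq:lifts}, gives
\begin{equation}\label{eq:Wcover}
W(b)\approx S\,\mathbf W_0\,S\,\mathbf W_1\qquad\text{on }\cH_{\hat\Gamma}.
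\end{equation}

The vector $W_1\Omega$ is split by Lemma~\ref{lem:split}, and it agrees with $\Omega$ outside $A_1$. It also agrees with $\Omega$ outside $A_0$, because $W_1\Omega\approx\chi(b)W_0^*\Omega$. By Lemma~\ref{lem:glue},
\[
W_1\Omega\approx T_+T_-\Omega,\qquad \operatorname{supp}T_\pm\subset\pm[\tfrac1{10},\tfrac25],
\]
with unitaries $T_\pm$. Put $\mathbf T=(T_+\otimes T_+)(T_-\otimes T_-)$. Its support misses $B_0$ and $B_1$. It also commutes with $S$, since $T_+\otimes T_+$ is swap invariant and supported in $X$, while $T_-\otimes T_-$ is supported in $X^c$. Finally, $B_0\cap A_1=B_1\cap A_0=\emptyset$. From \eqref{eq:psi} and \eqref{eq:Wcover} we obtain
\begin{align*}
W(b)\psi&\approx S\,\mathbf W_0\,S\,V_0\,\mathbf W_1\Xi\approx S\,\mathbf W_0\,S\,V_0\,\mathbf T\,\Xi= S\,\mathbf W_0\,\mathbf T\,S\psi\\
&\approx S\,V_1'\,\mathbf W_0\,\mathbf T\,\Xi\approx S\,V_1'\,\mathbf W_0\mathbf W_1\Xi\approx\chi(b)^2\,SV_1'\Xi\approx\chi(b)^2\psi .\qedhere
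\end{align*}
\end{proof}

The commutation of $\mathbf T$ with $S$ is the step that distinguishes spins from fermions. For fermions, $T_\pm$ could both be odd, and a sign would appear.

\subsection{The parity of the conductance}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We have seen that $\sigma\approx n$. Let $a,\hat a,\psi_0$ be the objects $f,\hat f,\psi$ of Lemma~\ref{lem:cover} for $h=x_2$, and let $c,\hat c,\psi_1$ be those for $h=x_2-2x_1$. The potentials
\[
g=c+2b-a\quad\text{on }\Gamma,\qquad \hat g=\hat c+b-\hat a\quad\text{on }\hat\Gamma
\]
are single-valued and integer-valued. The identity $\lfloor t\rfloor=\lfloor t/2\rfloor+\lfloor(t+1)/2\rfloor$ gives $g(x)=\hat g(x)+\hat g(x_1,x_2+L)$, and so $q(\hat g)=q(g)$.

On $\Gamma$, we evaluate $\chi(c+2b)=\chi(a+g)$ with Lemma~\ref{lem:weyl}. Adding $b$ twice produces the sign $(-1)^n$ twice, so
\[
\chi(c)\chi(b)^2\approx e^{-2\pi iq(g)}\chi(a).
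\]
On $\hat\Gamma$ we have $\hat c\wedge b=-1$, and the sign appears only once. Lemmas~\ref{lem:weyl} and~\ref{lem:cover} give
\[
e^{-2\pi iq(g)}\,W(\hat a)\psi_1\approx W(\hat c+b)\psi_1\approx(-1)^nW(b)W(\hat c)\psi_1\approx(-1)^n\chi(c)\chi(b)^2\psi_1 .
\]
Combining these, and using Lemma~\ref{lem:cover} for $\psi_0$,
\[
W(\hat a)\psi_1\approx(-1)^n\chi(a)\psi_1,\qquad W(\hat a)\psi_0\approx\chi(a)\psi_0 .
\]

Let $n$ be odd, so that the two eigenvalues are opposite. The translate $\hat a'(x)=\hat a(x_1,x_2+L)$ differs from $\hat a$ by a single-valued potential. By Lemma~\ref{lem:weyl}, $W(\hat a')$ also has opposite approximate eigenvalues on $\psi_0$ and $\psi_1$. An operator $O$ in a patch of $\hat\Gamma$ commutes with $W(\hat a)$ or with $W(\hat a')$. Therefore $\langle\psi_0,O\psi_1\rangle\approx0$ for $\|O\|\le1$, including $O=1$. The span of $\psi_0$ and $\psi_1$ is the required subspace.
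\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\hat E$ be the ground state energy of $\hat H$. To bound it from below, we run the gluing backwards, with $h=x_2$. Regard $\hat H$ as a finite range Hamiltonian on $\Gamma$ with local dimension $d^2$. By Assumption~\ref{A2} and Lemma~\ref{lem:split}, $\hat\Omega$ is split. The total swap is the deck transformation and commutes with $\hat H$, so $\hat\Omega$ is one of its eigenvectors. Thus \eqref{eq:seam} holds for $\Xi=\hat\Omega$. Put $\eta=V_0\hat\Omega\approx V_1^*S\hat\Omega$.

Let $\hat\Phi(Z)$ be the sum of the two lifts of $\Phi(Z)$. Each $Z$ misses $B_0$ or $B_1$. In either case \eqref{eq:lifts} gives
\[
\big\langle\eta,\big(\Phi(Z)\otimes1+1\otimes\Phi(Z)\big)\eta\big\rangle\approx\langle\hat\Omega,\hat\Phi(Z)\hat\Omega\rangle .
\]
Summing over $Z$, we find $2E\le\hat E+\cO(L^{-\infty})$.

Every local copy of $\Omega$ on $\hat\Gamma$ has energy $\approx2E$. If $n$ were odd, Proposition~\ref{prop:main} and the min-max principle would give two eigenvalues of $\hat H$ below $\hat E+\cO(L^{-\infty})$. For large $L$ this contradicts Assumption~\ref{A2}. Hence $n$ is even.
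\end{proof}

\subsection{Spin systems with odd conductance}
We use Kitaev's construction of spins from fermions coupled to a $\Z_2$ gauge field \cite{Ki}; see \cite{CSVJT} for versions on the square lattice. The dependence of the fermion parity on the boundary conditions was observed in \cite{RG}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
\emph{Free fermions.} With Pauli matrices $\tau_j$, the nearest neighbour Bloch Hamiltonians
\[
\sin k_1\,\tau_1\pm\sin k_2\,\tau_2+(1-\cos k_1-\cos k_2)\,\tau_3
\]
have lower bands with Chern numbers $1$ and $-1$, in some order \cite{QWZ}. Their eigenvalues are $\pm\varepsilon(k)$, where
\[
\varepsilon(k)^2=1+2(1-\cos k_1)(1-\cos k_2)\ge1 .
\]
Take $|n|$ copies with total Hall conductance $n$, and let $Q_x$ count these fermions. Add one uncharged mode $\beta_x$ per site, with Hamiltonian
\[
\sum_x\beta_x^*\beta_x+\frac12\sum_{x}\sum_{j=1,2}\big(-\beta_x^*\beta_{x+e_j}+i^{\,j-1}\beta_x^*\beta_{x+e_j}^*+\mathrm{h.c.}\big).
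\]
Its quasi-particle energies are again $\varepsilon(k)$. Let $N_x$ count all these fermions at $x$, and let $N=\sum_xN_x$.

Label the boundary conditions by $s\in\{0,1\}^2$, where $s_j=1$ means antiperiodic in direction $j$. For each $s$ and each twist $\phi$ of the charged fermions, the ground state is unique with gap at least $1$. It contains $|n|L^2$ charged fermions. The uncharged modes are paired, except at $k\in\{0,\pi\}^2$, where the energy $1-\cos k_1-\cos k_2$ is negative only for $k=0$. That momentum is allowed only if $s=0$. So the ground state has
\begin{equation}\label{eq:parity}
(-1)^N=-(-1)^{nL}\quad\text{if }s=0,\qquad (-1)^N=(-1)^{nL}\quad\text{otherwise.}
\end{equation}

\emph{The spin system.} Add four Majorana operators $\mu^\pm_{x,j}$, $j=1,2$, at each site. Set
\[
z_{x,j}=i\mu^+_{x,j}\mu^-_{x+e_j,j},\qquad D_x=(-1)^{N_x}\prod_{j=1,2}i\mu^+_{x,j}\mu^-_{x,j}.
\]
The $z_{x,j}$ are commuting involutions attached to the bonds. Let $H$ be the free Hamiltonian with each bond term multiplied by the $z$ of that bond, plus $\lambda\sum_p(1-z_p)$. Here $z_p$ is the product of the $z$ around the plaquette $p$, and we call $p$ a vortex if $z_p=-1$.

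For signs $\epsilon_x$ to be chosen, restrict to the subspace where $D_x=\epsilon_x$ for all $x$. Even operators at different sites commute, and they make this subspace an ordinary tensor product with $d=2^{2|n|+2}$. Each term of $H$ is a polynomial in even on-site operators and conserves the charge. So we have a spin system of the required kind.

The operator $D_x$ flips $z$ on the four bonds at $x$, and only $1$ and $\prod_xD_x$ among the products of the $D_x$ fix a configuration $z$. Moreover,
\[
\prod_xD_x=(-1)^N\prod_{x,j}z_{x,j},
\]
since for each $j$ the regrouping permutes the $\mu^-_{x,j}$ by $L$ cycles of length $L$, which is an even permutation. It follows that $\tilde H(\phi)$ is a direct sum over gauge classes of configurations $z$. The summand with $v$ vortices is $2\lambda v$ plus the free Hamiltonian in the field $(z,\phi)$, restricted to
\begin{equation}\label{eq:constraint}
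(-1)^N\prod_{x,j}z_{x,j}=\prod_x\epsilon_x .
\end{equation}

The classes without vortices are the four boundary conditions $s$, for which $\prod z_{x,j}=(-1)^{L(s_1+s_2)}$. If $L$ is odd, take $\epsilon_x=(-1)^n$ for all $x$. By \eqref{eq:parity}, the free ground state then satisfies \eqref{eq:constraint} only for $s=(1,1)$. If $L$ is even, take the same signs but reverse one of them. Then \eqref{eq:constraint} is satisfied only for $s=0$.

\emph{The gap.} The lowest energy of the unrestricted free Hamiltonian is a constant minus $\frac14\Tr|M|$, where $M=M(z,\phi)$ is its Bogoliubov--de Gennes matrix. This matrix is uniformly bounded and couples nearest neighbours only. Choose a smooth function $\theta(t)\ge|t|$ with equality for $|t|\ge1$. Let $\ell_x$ be the distance from $x$ to the nearest vortex, capped at $L/4$.

Within distance $\ell_x-1$ of $x$, both $z$ and $\phi$ can be gauged away. Approximating $\theta$ by polynomials, we see that the trace of the diagonal block $\theta(M)_{xx}$ differs from a constant $t_0$, its value in the infinite untwisted system, by $\cO((1+\ell_x)^{-\infty})$. Summing over $x$,
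\[
\Tr|M|\le\Tr\theta(M)\le L^2t_0+Cv+\cO(L^{-\infty}).
\]
If $v=0$, then $|M|=\theta(M)$ and $\Tr|M|\approx L^2t_0$. So the four vortex-free ground states have the same energy up to $\cO(L^{-\infty})$, and exactly one of them satisfies \eqref{eq:constraint}. Fix $\lambda$ with $2\lambda\ge C+1$. Then every other state lies higher by at least $1-\cO(L^{-\infty})$, uniformly in $\phi$.

\emph{The conductance.} Up to a $\phi$-independent isometry, the ground state is the filled lower bands of the charged fermions times a $\phi$-independent vector. Its Chern number over the torus of fluxes is therefore $n$ \cite{NTW}. As the gap is open for all $\phi$, the curvature is constant up to $\cO(L^{-\infty})$ by \cite{BBDF}, where the restriction to even $L$ is only a notational convenience. Hence $\sigma\approx n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.~E.~Avron and R.~Seiler, Quantization of the Hall conductance for general, multiparticle Schr\"odinger Hamiltonians, \emph{Phys. Rev. Lett.} 54 (1985), 259.

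\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, Quantization of conductance in gapped interacting systems, \emph{Ann. Henri Poincar\'e} 19 (2018), 695; arXiv:1707.06491.

\bibitem{BBDF2} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, A many-body index for quantum charge transport, \emph{Commun. Math. Phys.} 375 (2020), 1249.

\bibitem{BDFW} S.~Bachmann, Z.~Du, M.~Fraas and T.~Wessel, Gaussian filters in quantum lattice systems: Applications to spectral flow, local perturbations, clustering, and the quantum Hall effect, arXiv:2508.15913.

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims, Automorphic equivalence within gapped phases of quantum lattice systems, \emph{Commun. Math. Phys.} 309 (2012), 835.

\bibitem{CSVJT} S.~Chulliparambil, U.~F.~P.~Seifert, M.~Vojta, L.~Janssen and H.-H.~Tu, Microscopic models for Kitaev's sixteenfold way of anyon theories, \emph{Phys. Rev. B} 102 (2020), 201111.

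\bibitem{Dr} A.~Drouot, Fractional Hall conductance in quantum spin systems, arXiv:2612.10740.

\bibitem{HHKL} J.~Haah, M.~B.~Hastings, R.~Kothari and G.~H.~Low, Quantum algorithm for simulating real time evolution of lattice Hamiltonians, arXiv:1801.03922.

\bibitem{HK} M.~B.~Hastings and T.~Koma, Spectral gap and exponential decay of correlations, \emph{Commun. Math. Phys.} 265 (2006), 781.

\bibitem{HM} M.~B.~Hastings and S.~Michalakis, Quantization of Hall conductance for interacting electrons on a torus, \emph{Commun. Math. Phys.} 334 (2015), 433.

\bibitem{KS} A.~Kapustin and N.~Sopenko, Hall conductance and the statistics of flux insertions in gapped interacting lattice systems, \emph{J. Math. Phys.} 61 (2020), 101901.

\bibitem{Ki} A.~Kitaev, Anyons in an exactly solved model and beyond, \emph{Ann. Phys.} 321 (2006), 2.

\bibitem{LV} Y.-M.~Lu and A.~Vishwanath, Theory and classification of interacting integer topological phases in two dimensions: A Chern--Simons approach, \emph{Phys. Rev. B} 86 (2012), 125119.

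\bibitem{NS} B.~Nachtergaele and R.~Sims, Lieb--Robinson bounds and the exponential clustering theorem, \emph{Commun. Math. Phys.} 265 (2006), 119.

\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, Quasi-locality bounds for quantum lattice systems. I, \emph{J. Math. Phys.} 60 (2019), 061101.

\bibitem{NTW} Q.~Niu, D.~J.~Thouless and Y.-S.~Wu, Quantized Hall conductance as a topological invariant, \emph{Phys. Rev. B} 31 (1985), 3372.

\bibitem{OA} OpenAI, A two-dimensional area law from a global spectral gap, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{OA2} OpenAI, Polynomial PEPS approximation of gapped square-grid ground states, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{QWZ} X.-L.~Qi, Y.-S.~Wu and S.-C.~Zhang, Topological quantization of the spin Hall effect in two-dimensional paramagnetic semiconductors, \emph{Phys. Rev. B} 74 (2006), 085308.

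\bibitem{RG} N.~Read and D.~Green, Paired states of fermions in two dimensions with breaking of parity and time-reversal symmetries and the fractional quantum Hall effect, \emph{Phys. Rev. B} 61 (2000), 10267.

\bibitem{SL} T.~Senthil and M.~Levin, Integer quantum Hall effect for bosons, \emph{Phys. Rev. Lett.} 110 (2013), 046801.

\bibitem{SKK} B.~Shi, K.~Kato and I.~H.~Kim, Fusion rules from entanglement, \emph{Ann. Phys.} 418 (2020), 168164.

\bibitem{WCF} H.~Watanabe, M.~Cheng and Y.~Fuji, Ground state degeneracy on torus in a family of $\Z_N$ toric code, arXiv:2211.00299.

\end{thebibliography}

\end{document}
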